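\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rems}[theo]{Remarks}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathscr S}
\newcommand{\D}{\mathscr D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title[Factorization of covariant distributions]{An elementary proof of the
factorization of covariant distributions on reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

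\begin{abstract}
We give a short proof of Bouaziz's theorem that a covariant distribution on a
real reductive Lie algebra, with values in the adjoint representation, is a
finite sum of products of scalar distributions by covariant polynomials. The
division of distributions that this requires is carried out directly.
\end{abstract}

\maketitle

\section{Introduction}

When a Lie group $G$ acts linearly on finite-dimensional spaces $E$ and $V$, a
$V$-valued distribution on $E$ is called covariant if it intertwines the two
actions. The obvious examples are the products $\theta P$ of an invariant
scalar distribution by an equivariant polynomial map. For compact $G$, finite
sums of these products give all covariant distributions; this is due to Oksak
\cite{O} under a freeness hypothesis and to Saidi \cite{S} in general. Lavaud
\cite{L} treated the $sl(2,\R)$-valued distributions carried by the nilpotent
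cone of $sl(2,\R)$.

Now let $\g$ be a real reductive Lie algebra and $G$ its adjoint group. By
Kostant's work \cite{K}, the equivariant polynomial maps $\g\to\g$ have a basis
$q_1,\dots,q_\ell$ over the invariant polynomials. Bouaziz
\cite[Th\'eor\`emes 5.3 and 5.4]{B} proved the following.

\smallskip
\emph{Every covariant $\g$-valued distribution $T$ on $\g$ can be written
$T=\theta_1q_1+\dots+\theta_\ell q_\ell$ with scalar distributions $\theta_i$,
which can be chosen tempered if $T$ is tempered.}
\smallskip

The $\theta_i$ are not asserted to be invariant. The proof in \cite{B} rests on
three substantial results: Dixmier's theorem on analytic vector fields tangent
to the orbits \cite{D}, which uses sheaf cohomology on Stein manifolds; the
flatness of smooth germs over analytic germs \cite{M1}; and the closedness of
the range of an analytic matrix acting on smooth functions \cite{T}. The
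tempered case also needs a factorization lemma for smooth functions. A second
route, indicated in \cite[Remarques 5.5]{B}, combines Dixmier's theorem with
Malgrange's division theorem \cite{M2}, which extends to systems the theorems
of H\"ormander \cite{H1} and \L ojasiewicz \cite{Lo}. We know of no other proof.

We follow the outline of the second route, but assume none of these theorems.
Only the polynomial cases of the theorems of Dixmier and Malgrange are needed,
and we prove both. The first is a short computation with a Koszul complex
(Section \ref{dix}). The simplification lies mainly in the second
(Section \ref{div}). Its proof needs a single estimate, obtained by writing
that a derivative vanishes at a maximum. It uses neither the \L ojasiewicz
inequality, nor stratifications, nor Whitney's extension and spectral theorems,
and it gives the tempered case directly. From Lie theory we use the two
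classical facts recalled in Section \ref{not}, which \cite{B} uses as well.

The closest earlier argument to Section \ref{div} is the proof of Malgrange's
theorems in \cite[Chapitre VI]{T} (see also \cite{TM}). From it we take the
idea of reducing to a prime ideal and working with a Jacobian outside that
ideal. Our use of Euler's identity is the mechanism of Kashiwara's lemma on
$D$-modules; compare Lyubeznik's injectivity results \cite{Ly}. We have not seen
elsewhere the proof of Lemma \ref{max}, or the resulting direct proof of the
division theorem.

\section{Notation}\label{not}

Functions and distributions are real-valued unless stated otherwise. We write
$R=\R[x_1,\dots,x_n]$, and $\Sc$, $\Sc'$, $\D'$ for the spaces of Schwartz
functions, tempered distributions and distributions on $\R^n$.

We identify $\g$ with $\R^n$ by means of a basis $y_1,\dots,y_n$, and fix a
nondegenerate invariant symmetric bilinear form $\kappa$ on $\g$. The number
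$\ell$ is the rank of $\g$, and $x\in\g_\C$ is regular if $\ker\ad x$ has
dimension $\ell$. The two facts we need are the following.

\smallskip
(L1) For regular $x\in\g_\C$, the vectors $q_1(x),\dots,q_\ell(x)$ form a basis
of $\ker\ad x$ (Kostant \cite{K}).

(L2) If $\g$ is not abelian, the nonregular elements form an algebraic subset
of $\g_\C$ of codimension $3$ (\cite[Theorem 4.12]{Ve}).

\section{A theorem of Dixmier}\label{dix}

The next statement is \cite[Th\'eor\`eme 2.1]{D}. The proof is Dixmier's
cohomological argument (see also \cite[Section 2]{P}) made explicit.

Recall that an ideal of height $3$ in $R_\C=\C[x_1,\dots,x_n]$ contains a
regular sequence $\ba=(a_1,a_2,a_3)$, and that the Koszul complex of a regular
sequence is acyclic \cite[\S\S16--17]{Mat}. For triples $\bY,\bZ$ of elements of
a free $R_\C$-module, and in the notation of vector calculus, this says that
\begin{equation}\label{kos}
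\begin{aligned}
\ba\times\bY=0&\ \Longrightarrow\ \bY=\ba Y\ \text{ for some element }Y,\\
\ba\cdot\bZ=0&\ \Longrightarrow\ \bZ=\ba\times\bW\ \text{ for some triple }\bW.
\end{aligned}
\end{equation}

\begin{prop}[Dixmier]\label{dixmier}
Let $X:\g\to\g$ be a polynomial map such that $\kappa(X,q_i)=0$ for all $i$.
Then $X(x)=[x,Y(x)]$ for some polynomial map $Y:\g\to\g$.
\end{prop}

\begin{proof}
If $\g$ is abelian, then $X=0$ by (L1), so assume it is not. It is enough to
find $Y$ with complex coefficients and take its real part.

Consider the polynomial matrices $A=\ad x$ and $Q=(q_1,\dots,q_\ell)$. Over the
field of rational functions, $Q$ is injective and $\ker A=\im Q$ by (L1). As
$A$ is skew for $\kappa$, over this field we also have $X\in(\ker A)^\perp=\im A$.

Let $J\subset R_\C$ be generated by the products of a minor of $A$ of order
$\rk A$ and a minor of $Q$ of order $\rk Q$. By (L1), its zeros are the
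nonregular elements, so by (L2) it contains a regular sequence
$\ba=(a_1,a_2,a_3)$. Let $B$ be $A$ or $Q$. By Cramer's rule, if a polynomial
vector $U$ lies in the image of $B$ over the rational functions, then
$\ba U=B\bW$ for a triple $\bW$ of polynomial vectors. From now on all vectors
are polynomial.

Suppose that $AU=0$, and write $\ba U=Q\bW$. Then $Q(\ba\times\bW)=0$, so
$\bW=\ba W$ by \eqref{kos}, and $U=QW$. Thus $\ker A=\im Q$ also holds over
$R_\C$.

Now write $\ba X=A\bY$. Then $A(\ba\times\bY)=0$, so $\ba\times\bY=Q\bZ$ for
some $\bZ$. Next $Q(\ba\cdot\bZ)=0$, so $\bZ=\ba\times\bW$ for some $\bW$. Hence
$\ba\times(\bY-Q\bW)=0$, so $\bY-Q\bW=\ba Y$ for some $Y$. Applying $A$ gives
$X=AY$.
\end{proof}

\section{Division of distributions}\label{div}

\begin{prop}[Malgrange]\label{malgrange}
Let $M$ be a submodule of $R^\ell$. Every $R$-linear map $u:M\to\Sc'$ extends
to an $R$-linear map $R^\ell\to\Sc'$.
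\end{prop}

Since $R$ is Noetherian, it is enough to extend $u$ to \emph{some} strictly
larger submodule whenever $M\neq R^\ell$. This leaves us free to multiply by a
high power of a Jacobian, and with that freedom division is elementary.

\subsection{Division up to a power of the Jacobian}

In this subsection, $t_1,\dots,t_c$ and $\Delta$ are elements of $R$, and
$\xi_1,\dots,\xi_c$ are polynomial vector fields on $\R^n$, such that
\begin{equation}\label{jac}
\xi_it_i=\Delta,\qquad \xi_it_j=0\quad(i\neq j).
\end{equation}
Let $I\subset R$ be the ideal generated by the $t_i$. Put
$\rho=t_1^2+\dots+t_c^2$ and $\Omega=\{\rho\neq0\}\subset\R^n$, and let $w$ be
the smooth function $\Delta^2/\sqrt\rho$ on $\Omega$.

\begin{lemma}\label{max}
For each integer $k\geq0$ there is a continuous seminorm $\nu_k$ on $\Sc$ such
that $\sup|w^kf|\leq\nu_k(f)$ for all $f\in C_c^\infty(\Omega)$.
\end{lemma}

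\begin{proof}
We use induction on $k$, starting from $\nu_0(f)=\sup|f|$. For $k\geq1$, put
$D_if=k^{-1}\Delta\,\xi_if+2(\xi_i\Delta)f$. Since $\xi_i\rho=2\Delta t_i$, we
have
\[
\Delta\,\xi_i(w^kf)=k\,w^k\Bigl(D_if-\frac{t_i}{\sqrt\rho}\,wf\Bigr).
\]
Assume $w^kf\not\equiv0$ and consider a point where $|w^kf|$ is maximal. There
the left side vanishes and $w\neq0$, so $D_if=(t_i/\sqrt\rho)\,wf$ for all $i$.
As $\sum|t_i|\geq\sqrt\rho$, we get $|wf|\leq\sum|D_if|$ at that point.
Therefore
\[
\sup|w^kf|\leq\sum_i\sup|w^{k-1}D_if|\leq\sum_i\nu_{k-1}(D_if),
\]
and we take the last sum as $\nu_k(f)$.
\end{proof}

\begin{lemma}\label{generic}
For every $R$-linear map $\varphi:I\to\Sc'$ there are $N\geq0$ and
$\theta\in\Sc'$ such that $\Delta^N\varphi(a)=a\theta$ for all $a\in I$.
\end{lemma}

\begin{proof}
If the conclusion holds for a map of the form
$a\mapsto\Delta^N\varphi(a)-a\theta$, with $\theta\in\Sc'$, then it holds for
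$\varphi$. We reduce $\varphi$ to $0$ by finitely many replacements of this kind.

\emph{Step 1: we may assume that $\varphi$ vanishes on a power of $I$.}
Choose $C$ and $m$ such that
\[
|\langle\varphi(\rho),f\rangle|\leq
C\sum_{|\alpha|,|\beta|\leq m}\sup|x^\alpha\partial^\beta f|
\qquad(f\in\Sc),
\]
and let $N=5m+4$. For $|\beta|\leq m$ and $f\in C_c^\infty(\Omega)$, Leibniz's
rule gives
\[
x^\alpha\partial^\beta\Bigl(\frac{\Delta^Nf}{\rho}\Bigr)
=\frac{\Delta^{N-m}}{\rho^{m+1}}\,D_{\alpha\beta}f=w^{2m+2}D_{\alpha\beta}f,
\]
where $D_{\alpha\beta}$ is a differential operator with polynomial
coefficients. By Lemma \ref{max}, the linear form
$f\mapsto\langle\varphi(\rho),\Delta^Nf/\rho\rangle$ on $C_c^\infty(\Omega)$ is
thus bounded by a continuous seminorm of $\Sc$. By the Hahn--Banach theorem it
extends to some $\theta\in\Sc'$. For $a\in I$ we have
$a\varphi(\rho)=\rho\varphi(a)$, so $a\theta=\Delta^N\varphi(a)$ on $\Omega$.

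After one replacement, the $\varphi(t_i)$ are therefore supported in the zero
set of $I$. Being tempered, they all have order at most some integer $p$. A
distribution of order at most $p$ is annihilated by any smooth function whose
derivatives of order at most $p$ vanish on its support
\cite[Theorem 2.3.3]{H2}. Hence $I^{p+1}\varphi(t_i)=0$ for all $i$, that is,
$\varphi(I^{p+2})=0$.

\emph{Step 2: lowering the power.} Suppose that $\varphi(I^{k+1})=0$ with
$k\geq1$, and put $\sigma=\sum_i\xi_i\bigl(\varphi(t_i)\bigr)\in\Sc'$. Let $\mu$
be a monomial of degree $k$ in $t_1,\dots,t_c$. Then $\mu\varphi(t_i)=0$, and
\eqref{jac} gives Euler's identity $\sum_it_i\,\xi_i\mu=k\Delta\mu$. So
\[
0=\sum_i\xi_i\bigl(\mu\varphi(t_i)\bigr)
=\varphi\Bigl(\sum_it_i\,\xi_i\mu\Bigr)+\mu\sigma
=k\Delta\varphi(\mu)+\mu\sigma.
\]
These monomials generate $I^k$, so the map
$a\mapsto\Delta\varphi(a)+a\sigma/k$ vanishes on $I^k$. Repeating this step, we
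arrive at a map that vanishes on $I$.
\end{proof}

\subsection{Passage to arbitrary submodules}

We need the Jacobian criterion in the following form.

\begin{lemma}\label{prime}
For every prime ideal $\p$ of $R$ there are $t_i,\Delta,\xi_i$ satisfying
\eqref{jac}, and $b\in R$, such that $b\Delta\notin\p$ and
$b\p\subset I\subset\p$.
\end{lemma}

\begin{proof}
Number the variables so that $x_{c+1},\dots,x_n$ give a transcendence basis
over $\R$ of the fraction field of $R/\p$, and let $K=\R(x_{c+1},\dots,x_n)$.
For $i\leq c$, take the minimal polynomial over $K$ of the class of $x_i$ and
clear its denominators. This gives $t_i\in\p\cap\R[x_i,x_{c+1},\dots,x_n]$, and
$\partial_it_i\notin\p$ by minimality. Then \eqref{jac} holds with
$\Delta=\prod_i\partial_it_i\notin\p$ and
$\xi_i=(\Delta/\partial_it_i)\,\partial_i$.

The ring $K[x_1,\dots,x_c]/(t_1,\dots,t_c)$ is a tensor product of finite
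separable extensions of $K$, hence a finite product of fields. The local ring
$R_\p/IR_\p$ is a localization of it, hence a field. Thus $\p R_\p=IR_\p$. As
$\p$ is finitely generated, $b\p\subset I$ for some $b\notin\p$. (For $\p=0$
this reads $c=0$, $I=0$, $\Delta=b=1$.)
\end{proof}

\begin{proof}[Proof of Proposition \ref{malgrange}]
Since $R$ is Noetherian, we may assume that $u$ extends to no submodule
strictly larger than $M$. Suppose that $M\neq R^\ell$. Then $R^\ell/M$ has an
associated prime: there is $e\in R^\ell$ such that $\p=\{a\in R: ae\in M\}$ is a
prime ideal. Take $I$, $\Delta$, $b$ from Lemma \ref{prime}. By Lemma
\ref{generic} there are $N$ and $\theta\in\Sc'$ with $\Delta^Nu(ae)=a\theta$
for all $a\in I$.

Put $e'=b\Delta^Ne$. Since $b\Delta^N\notin\p$, we have $e'\notin M$. If
$ae'\in M$, then $a\in\p$, so $ab\in I$ and
\[
u(ae')=\Delta^Nu(abe)=ab\theta.
\]
Hence $v+ae'\mapsto u(v)+ab\theta$, for $v\in M$ and $a\in R$, is a well-defined
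extension of $u$ to $M+Re'$. This is a contradiction.
\end{proof}

\section{Covariant distributions}

Let $(\pi,V)$ be a finite-dimensional representation of $G$. The space of
$V$-valued distributions on $\g$ is $\D'(\g,V)=\D'\otimes V$, and the tempered
ones are the elements of $\Sc'\otimes V$.

\begin{defi}
We call $T\in\D'(\g,V)$ \emph{covariant}, and write $T\in\D'(\g,V)^G$, if
$\langle T,f\circ\Ad g^{-1}\rangle=\pi(g)\langle T,f\rangle$ for all $g\in G$
and $f\in C_c^\infty(\g)$.
\end{defi}

For $y\in\g$, let $\tau_y$ be the vector field $x\mapsto[y,x]$. Since $G$
preserves Lebesgue measure on $\g$, covariance means that
$T\circ\Ad g=\pi(g)T$, and differentiation gives $\tau_yT=\pi(y)T$. The vector
field $\sum_jx_j\tau_{y_j}$ has the value $[x,x]=0$ at each point $x$. So every
covariant $T$ satisfies
\begin{equation}\label{comm}
\pi(x)T=\sum_jx_j\,\pi(y_j)T=\sum_jx_j\,\tau_{y_j}T=0.
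\end{equation}
This is the transpose of the computation that ends the proof of
\cite[Th\'eor\`eme 5.3]{B}.

\begin{theo}[Bouaziz]\label{main}
Every $T\in\D'(\g,\g)^G$ is of the form $\theta_1q_1+\dots+\theta_\ell q_\ell$
with $\theta_i\in\D'$. If $T$ is tempered, the $\theta_i$ can be chosen in
$\Sc'$.
\end{theo}

\begin{proof}
We use only \eqref{comm}, which here reads $[x,T]=0$.

Suppose first that $T$ is tempered. For $X\in R\otimes\g$, put
\[
\psi(X)=\bigl(\kappa(X,q_1),\dots,\kappa(X,q_\ell)\bigr)\in R^\ell.
\]
If $\psi(X)=0$, then $X=[x,Y]$ by Proposition \ref{dixmier}, and so
$\kappa(X,T)=-\kappa(Y,[x,T])=0$. Thus $u(\psi(X))=\kappa(X,T)$ defines an
$R$-linear map $u:\im\psi\to\Sc'$. Extend it to $R^\ell$ by Proposition
\ref{malgrange}, and let $\theta_1,\dots,\theta_\ell$ be its values on the
standard basis. Then $\kappa(X,T)=\sum_i\kappa(X,q_i)\theta_i$ for all $X$.
Taking $X$ constant gives $T=\sum_i\theta_iq_i$.

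In general, choose functions $\chi_j\in C_c^\infty(\g)$ with locally finite
supports and $\sum_j\chi_j^2=1$. Each $\chi_jT$ is tempered and satisfies
$[x,\chi_jT]=0$, so $\chi_jT=\sum_i\theta_{ij}q_i$ by the first case. The
locally finite sums $\theta_i=\sum_j\chi_j\theta_{ij}$ then satisfy
$\sum_i\theta_iq_i=\sum_j\chi_j^2T=T$.
\end{proof}

\begin{rems}
1. The same proof shows that a $\g$-valued distribution $T$ on any open subset
of $\g$ has the form $\sum_i\theta_iq_i$ if and only if $[x,T]=0$.

2. Whether the $\theta_i$ can be chosen invariant is part of Probl\`eme 1 of
\cite{B}. We address it only for $sl(2,\R)$, where it is solved in \cite{B}.
\end{rems}

\section{The case of $sl(2,\R)$}

For completeness we recover \cite[Th\'eor\`emes 6.4 and 6.5]{B}. Identify
$\g=sl(2,\R)$ with the space of binary quadratic forms. The finite-dimensional
irreducible representations of $G$ are the spaces $V$ of binary forms of degree
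$2m$. We take real forms; the complex case follows by separating real and
imaginary parts. The covariant polynomials $\g\to V$ are generated by
$P(x)=x^m$.

\begin{theo}[Bouaziz]
Every $T\in\D'(\g,V)^G$ equals $\theta P$ for some invariant distribution
$\theta$, which can be chosen tempered if $T$ is tempered.
\end{theo}

\begin{proof}
We may assume $m\geq1$. The space $V$ carries a nondegenerate invariant
symmetric bilinear form. The vector $P(x)$ is a basis of $\ker\pi(x)$ for every
$x\in\g_\C\setminus\{0\}$, and $\{0\}$ has codimension $3$. These facts replace
(L1) and (L2). The proofs of Proposition \ref{dixmier} and Theorem \ref{main}
therefore apply with $A=\pi(x)$, $Q=P$ and this form in place of $\kappa$. They
give $T=SP$ with $S\in\D'$, tempered if $T$ is.

We finish as in \cite{B}. The $\g$-module $F=\{\eta\in\D':\eta P=0\}$ consists of
distributions supported at $0$. Filtered by order, it is an increasing union of
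finite-dimensional submodules. Since $T$ and $P$ are covariant, the cocycle
$y\mapsto y\cdot S=-\tau_yS$ takes its values in $F$, hence in one of these
submodules. By Whitehead's lemma there is $\eta\in F$ with
$y\cdot S=y\cdot\eta$ for all $y\in\g$. As $G$ is connected and $\eta$ is
tempered, $\theta=S-\eta$ has the required properties.
\end{proof}

\end{document}
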